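# Uniform algebras of finite weak homological dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $C(\Omega)$ is the only uniform algebra on a compact space $\Omega$ whose weak global dimension is finite. This extends Sheinberg's theorem on amenable uniform algebras to all degrees. Every other uniform algebra has a dual bimodule whose cohomology carries a non-trivial topology in each positive degree. We also show that the spectrum of any commutative Banach algebra of finite weak global dimension is a complex manifold in the norm topology.

---

A. Yu. Pirkovskii [11] showed that uniform approximate amenability, introduced by F. Ghahramani and R. J. Loy [4], coincides with amenability. More generally, he showed that if $\mathscr H^{n+1}(A,E^*)$ has the trivial topology for all Banach $A$-bimodules $E$, then the weak bidimension of $A$ is at most $n$. It remains to determine which algebras satisfy this condition when $n\ge1$. This problem of higher-dimensional amenability goes back to B. E. Johnson [7, 10.10] and was taken up in [3, 10, 9].

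For uniform algebras, the case $n=0$ is the theorem of M. V. Sheinberg [14]: the only amenable uniform algebra on $\Omega$ is $C(\Omega)$. We solve the problem for uniform algebras and all $n$. The weak global dimension and the weak bidimension are $0$ for $C(\Omega)$, and are infinite in every other case (Theorem 4.3). Neither separability nor analytic structure is assumed. The proof combines a combinatorial obstruction (Section 2), a criterion valid for all Banach algebras (Section 3), and a quantitative Stone–Weierstrass theorem (Section 4).

Section 5 treats arbitrary commutative Banach algebras. There we prove an analogue of Serre's theorem that local rings of finite global dimension are regular. The closest earlier results we know are those of L. I. Pugach [12] and of Pugach and M. C. White [13], who obtain analytic discs and polydiscs from homological hypotheses in low degrees.

## 1. Preliminaries

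Our terminology is that of [6, 11]. Algebras are complex, modules are Banach modules, and $A_+$ is the unitization of $A$ with the $\ell^1$-norm. A module is *contractive* if $\|ax\|\le\|a\|\|x\|$.

For a left $A$-module $X$, the weak dimension $\operatorname{w.dh}_AX$ is the least $n$ such that $\operatorname{Ext}_A^{n+1}(X,Y^*)=0$ for all right modules $Y$, or $\infty$ if there is no such $n$. It equals the injective dimension of $X^*$. Its supremum over all $X$ is the *weak global dimension* $\operatorname{w.dg}A$. The *weak bidimension* $\operatorname{w.db}A$ is the least $n$ such that $\mathscr H^{n+1}(A,E^*)=0$ for all bimodules $E$. There is a topological isomorphism
$$\operatorname{Ext}^n_A(X,Y^*)\cong\mathscr H^n\big(A,(X\widehat\otimes Y)^*\big),\tag{1}$$
and so $\operatorname{w.dg}A\le\operatorname{w.db}A$.

**Proposition 1.1** ([11, Proposition 4.1]). *If $\operatorname{Ext}_A^{n+1}(X,Y^*)$ has the trivial topology for every right module $Y$, then $\operatorname{w.dh}_AX\le n$.*

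We use the bar resolution $P_k(X)=A_+^{\widehat\otimes(k+1)}\widehat\otimes X$. Its augmentation is $\pi(b\otimes x)=bx$, and its differential is
$$\partial(b_0\otimes\dots\otimes b_{k+1})=\sum_{j=0}^k(-1)^j\,b_0\otimes\dots\otimes b_jb_{j+1}\otimes\dots\otimes b_{k+1}\qquad(b_{k+1}\in X).$$
A morphism of modules and the induced map of resolutions are denoted by the same letter.

**Lemma 1.2.** *If $\operatorname{w.dh}_AX\le n$, then there are right module endomorphisms $\Psi^k$ of $P_k(X)^*$ such that*
$$\Psi^{k+1}\partial^*=\partial^*\Psi^k,\qquad\Psi^0\pi^*=\pi^*,\qquad\Psi^k=0\quad(k>n).\tag{2}$$

*Proof.* The complex $P_\bullet(X)^*$ is an injective resolution of $X^*$. By dimension shifting, the kernel $Z$ of $\partial^*$ on $P_n(X)^*$ is injective. Its inclusion is admissible, so there is a module projection $\Psi^n$ onto $Z$. Take $\Psi^k$ to be the identity for $k<n$ and zero for $k>n$. ∎

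## 2. Chains on ordered sets

Let $S$ be a finite linearly ordered set. Denote by $C_k(S)$ the vector space with basis $S^{k+1}$, and put
$$\partial(x_0,\dots,x_k)=\sum_j(-1)^j(x_0,\dots,\widehat{x_j},\dots,x_k).$$
We identify chains with multilinear forms on $\ell^\infty(S)$, the simplex $(x_0,\dots,x_k)$ acting as $\prod_jf_j(x_j)$. By $\|c\|$ we always mean the norm of this form. In these terms,
$$(\partial c)(f_0,\dots,f_{k-1})=\sum_{j=0}^k(-1)^jc(f_0,\dots,f_{j-1},1,f_j,\dots,f_{k-1}).\tag{3}$$

**Definition 2.1.** An *$(n,C)$-compression* of $S$ is a chain map $\Lambda\colon C_\bullet(S)\to C_\bullet(S)$ such that:

- (a) $\Lambda_0(x)(1)=1$ for all $x\in S$;
- (b) $\Lambda_k=0$ for $k>n$;
- (c) for each simplex $x$, all vertices occurring in $\Lambda_k(x)$ lie in $[\min x,\max x]$;
- (d) $\|\Lambda_k(x)\|\le C$ for each simplex $x$.

It suffices to define $\Lambda$ on the subcomplex spanned by the strictly increasing simplices. Indeed, we may then precompose with the standard chain map that sorts a simplex, multiplies it by the sign of the permutation, and kills simplices with a repeated vertex.

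**Proposition 2.1.** *For all $n\ge0$ and $C>0$, some finite linearly ordered set has no $(n,C)$-compression.*

*Proof.* By (a) and (c), $\Lambda_0$ is the identity. If $n=0$, then $(y)-(x)=\partial\Lambda_1(x,y)=0$, so $S$ cannot have two points.

It is therefore enough to prove the following. If $n\ge1$ and every $S$ has an $(n,C)$-compression, then every set $\{0,\dots,m\}$ has an $(n-1,2nC)$-compression. The passage to a set of scales used below is reminiscent of the stepping-up method of Erdős and Hajnal.

*Construction.* Fix $d\ge1$ and put $D=md$. Order $S=\{0,1\}^{D+1}$ lexicographically, and let $\Lambda$ be an $(n,C)$-compression of $S$.

Choose $t\in\{0,1\}^D$ uniformly at random. For $0\le p\le D$, let $I_p$ be the interval of strings beginning with $t_1,\dots,t_p$. For $0\le a\le m$, put
$$Q_a=I_{ad},\qquad l_a=\min Q_a,\qquad r_a=\max Q_a.$$
Thus $l_0\le\dots\le l_m<r_m\le\dots\le r_0$. Let $\chi$ be the indicator of $\{x:x\ge r_m\}$, and let $q(x)=\max\{a:x\in Q_a\}$. Define
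$$\Pi(a_0,\dots,a_k)=\sum_{j=0}^k(-1)^j(l_{a_0},\dots,l_{a_j},r_{a_j},\dots,r_{a_k}),$$
$$\Theta(x_0,\dots,x_{k+1})=\big(\chi(x_1)-\chi(x_0)\big)\,\big(q(x_1),\dots,q(x_{k+1})\big).$$
These are the usual prism operator and a cap product. They satisfy $\partial\Pi+\Pi\partial=r_*-l_*$, and $\partial\Theta=-\Theta\partial$ on chains of degree at least two. Set
$$\Gamma_k=\mathbb E_t\,\Theta\Lambda_{k+1}\Pi .$$

By (c), the function $\chi$ is constant on the vertices of $\Lambda l_*\alpha$, and also on those of $\Lambda r_*\alpha$. So $\Theta$ kills both chains, and $\Gamma$ is a chain map. It vanishes in degrees $k\ge n$. Moreover,
$$\Gamma_0(a)(1)=\mathbb E_t\big(\partial\Lambda_1(l_a,r_a)\big)(\chi)=\mathbb E_t\big(\chi(r_a)-\chi(l_a)\big)=1.$$
For $c\in C_{k+1}(S)$ and $h_j=g_j\circ q$, we have
$$(\Theta c)(g_0,\dots,g_k)=c(1,\chi h_0,h_1,\dots,h_k)-c(\chi,h_0,\dots,h_k).\tag{4}$$
Hence $\|\Gamma_k(\alpha)\|\le2(k+1)C\le2nC$ for every simplex $\alpha$ of degree $k<n$.

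*Supports.* Let $a=\min\alpha$ and $b=\max\alpha$. The chain $\Pi\alpha$ is supported in the interval $Q_a$, so all vertices of $\Gamma_k(\alpha)$ are at least $a$. Now let $\beta$ be a $k$-simplex with a vertex greater than $b$. We claim that its coefficient in $\Gamma_k(\alpha)$ tends to zero as $d\to\infty$.

Call a random function $F$ on $S$ *$p$-adapted* if it depends only on $t_1,\dots,t_p$, vanishes outside $I_p$, and satisfies $|F|\le1$. The product of a $p$-adapted and a $p'$-adapted function is $\max(p,p')$-adapted.

The indicator of $\{q=i\}$ is $1_{Q_i}-1_{Q_{i+1}}$, where $Q_{m+1}=\varnothing$. It is thus a sum of at most two adapted functions of level at least $id$. If $I_p^+$ denotes the upper half of $I_p$ and $t_0=0$, then
$$\chi=\sum_{p=0}^D\big(1_{I_p^+}-t_p1_{I_p}\big),$$
and the $p$th summand is $p$-adapted. By (4), the coefficient of $\beta$ is therefore a sum of at most $(k+1)2^{k+2}(D+1)$ terms of the form
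$$\pm\,\mathbb E_t\,\Lambda(\sigma)(F_0,\dots,F_{k+1}).\tag{5}$$
Here the simplex $\sigma$ depends only on $t_1,\dots,t_{bd}$, each $F_j$ is $p_j$-adapted, and $p:=\max_j p_j\ge(b+1)d$.

Fix $t_1,\dots,t_{bd}$, so that $c=\Lambda(\sigma)$ is fixed. The conditional expectation in (5) is
$$2^{-(p-bd)}\sum_s c\big(F_0^{s|p_0},\dots,F_{k+1}^{s|p_{k+1}}\big).$$
Here $s$ runs over the strings of length $p$ with the fixed beginning, and $s|p_j$ is the initial segment of length $p_j$.

Choose $i$ with $p_i=p$. Take independent random signs $\epsilon_{j,s'}$ for $j\ne i$ and $s'\in\{0,1\}^{p_j}$, and put
$$G_j=\sum_{s'}\epsilon_{j,s'}F_j^{s'}\quad(j\ne i),\qquad G_i=\sum_s\Big(\prod_{j\ne i}\epsilon_{j,s|p_j}\Big)F_i^s.$$
In each of these sums the supports are disjoint, so $|G_j|\le1$ for all $j$. The mean of $c(G_0,\dots,G_{k+1})$ over the signs is the sum over $s$ displayed above. That sum therefore has modulus at most $C$, and (5) has modulus at most $C2^{-d}$. Since $D=md$, the claim follows.

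The maps $\Gamma$ form a bounded sequence, indexed by $d$, in a finite-dimensional space. Any cluster point is an $(n-1,2nC)$-compression of $\{0,\dots,m\}$. ∎

## 3. Banach algebras with long ladders

**Definition 3.1.** Let $A$ be a Banach algebra. An *$\varepsilon$-ladder of length $N$* for $A$ consists of:

- a Hilbert space $H$ which is a contractive left $A$-module;
- closed submodules $0=K_{-1}\subset K_0\subset\dots\subset K_N=H$;
- unit vectors $\xi_i\in K_i\ominus K_{i-1}$ for $0\le i\le N$;
- elements $u_1,\dots,u_N$ of the unit ball of $A$ with $\|u_i\xi_i-\xi_{i-1}\|\le\varepsilon$.

We say that $A$ has *long ladders* if such data exist for all $N\ge1$ and $\varepsilon>0$.

Put $u_{ij}=u_{i+1}\cdots u_j$ for $i<j$, and let a star denote the adjoint on $H$. Then
$$\|u_{ij}\xi_j-\xi_i\|\le N\varepsilon,\qquad\|u_{ij}^*\xi_i-\xi_j\|\le\sqrt{2N\varepsilon}.\tag{6}$$
The second estimate follows from the first, because its left-hand side squared is at most $2-2\operatorname{Re}\langle u_{ij}\xi_j,\xi_i\rangle$.

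**Theorem 3.1.** *If $A$ has long ladders, then there is a left $A$-module $X$ with $\operatorname{w.dh}_AX=\infty$.*

*Proof.* *The module.* For all $N,M\ge1$, choose a $1/M$-ladder of length $N$. Let $X_{N,M}$ be $H^M$ with the norm
$$\|y\|=\inf\Big\{\sum_{l=0}^N\|y^{(l)}\|_{N/l}\;:\;y=\sum_{l=0}^Ny^{(l)},\ \ y^{(l)}\in K_l^M\Big\}.$$
Here $\|\cdot\|_p$ is the $\ell^p$-norm of the sequence of Hilbert norms, and $N/0=\infty$. The different exponents will force bounded maps to respect the submodules $K_l$ on average, much as in Pitt's theorem.

Each $X_{N,M}$ is a contractive module. Let $X$ be their $\ell^1$-sum, and suppose that $\operatorname{w.dh}_AX\le n$. Take $\Psi$ from Lemma 1.2 and put $C=\max_k\|\Psi^k\|$. We shall construct an $(n,C)$-compression of $\{0,\dots,N\}$ for every $N$, contrary to Proposition 2.1.

*Averaging.* Fix $N$ and $M$. Let $\iota_\nu\colon H\to X$ and $q_\nu\colon X\to H$, for $1\le\nu\le M$, be the coordinate embeddings and projections of the summand $X_{N,M}$. They are contractive morphisms with $q_\nu\iota_\nu=\mathbf 1$. Hence
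$$\Phi^k=\frac1M\sum_\nu\iota_\nu^*\Psi^kq_\nu^*$$
are module endomorphisms of $P_k(H)^*$ which satisfy (2) and have norm at most $C$.

Let $j<N$. Suppose that $\theta\in P_k(H)^*$ vanishes on all elementary tensors whose last factor is in $K_j$. Let $z$ be such a tensor, with all factors of norm at most one. We claim that
$$|\langle\Phi^k\theta,z\rangle|\le CM^{-1/N}\|\theta\|.\tag{7}$$
Indeed, with independent random signs $\epsilon_\nu$,
$$\langle\Phi^k\theta,z\rangle=\frac1M\,\mathbb E\Big\langle\Psi^k\sum_\nu\epsilon_\nu q_\nu^*\theta,\ \sum_\nu\epsilon_\nu\iota_\nu z\Big\rangle .$$
By the definition of the norm, $\|\sum\epsilon_\nu\iota_\nu z\|\le M^{j/N}$. The functional $\sum\epsilon_\nu q_\nu^*\theta$ ignores the components $y^{(l)}$ with $l\le j$. For $l>j$, Hölder's inequality gives
$$\|y^{(l)}\|_1\le M^{1-(j+1)/N}\|y^{(l)}\|_{N/l}.$$
So this functional has norm at most $M^{1-(j+1)/N}\|\theta\|$, which proves (7).

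*The compression.* Let $p_l$ be the orthogonal projection onto $K_l\ominus K_{l-1}$. For $f\in\ell^\infty\{0,\dots,N\}$, put $T(f)=\sum_lf(l)p_l$. This operator has norm at most $\|f\|$ and preserves each $K_l$.

For $\eta\in H$ and $\mathbf f=(f_0,\dots,f_k)$, define $\theta_{\eta,\mathbf f}\in P_k(H)^*$ by
$$\theta_{\eta,\mathbf f}(b_0\otimes\dots\otimes b_k\otimes\zeta)=\big\langle b_0T(f_0)\,b_1T(f_1)\cdots b_kT(f_k)\zeta,\ \eta\big\rangle .$$
Its norm is at most $\|\eta\|\prod_j\|f_j\|$. Since $T(1)=\mathbf 1$, we have
$$\theta_{\eta,\mathbf f}\cdot a=\theta_{a^*\eta,\mathbf f},\qquad\partial^*\theta_{\eta,\mathbf f}=\sum_{j=0}^{k+1}(-1)^j\theta_{\eta,(f_0,\dots,f_{j-1},1,f_j,\dots,f_k)}.\tag{8}$$
For a simplex $x=(x_0<\dots<x_k)$, set
$$z_x=1\otimes u_{x_0x_1}\otimes\dots\otimes u_{x_{k-1}x_k}\otimes\xi_{x_k},\qquad\Lambda_k(x)(\mathbf f)=\big\langle\Phi^k\theta_{\xi_{x_0},\mathbf f},\,z_x\big\rangle .$$

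Conditions (b) and (d) of Definition 2.1 are immediate. The functional $\theta_{\eta,1}$ lies in the range of $\pi^*$, so $\Lambda_0(x)(1)=\langle\xi_x,\xi_x\rangle=1$. This is (a).

If some $f_r$ is supported below $x_0$, then $T(f_r)$ maps into $K_{x_0-1}$, and so $\theta_{\xi_{x_0},\mathbf f}=0$. If some $f_r$ is supported above $x_k$, then $T(f_r)$ kills $K_{x_k}$, and (7) applies with $j=x_k$. Thus the coefficients forbidden by (c) have modulus at most $CM^{-1/N}$.

Finally, let $k\ge1$ and $\mathbf f=(f_0,\dots,f_{k-1})$. By (3), (8) and (2),
$$(\partial\Lambda_k(x))(\mathbf f)=\big\langle\Phi^{k-1}\theta_{\xi_{x_0},\mathbf f},\,\partial z_x\big\rangle .$$
Write $x^j$ for $x$ with its $j$th vertex removed. By (6),
$$\partial z_x=u_{x_0x_1}\cdot z_{x^0}+\sum_{j=1}^k(-1)^jz_{x^j}+e,\qquad\|e\|\le N/M.$$
Since $\Phi^{k-1}$ is a module morphism, the first summand contributes
$$\big\langle\Phi^{k-1}\theta_{\eta,\mathbf f},\,z_{x^0}\big\rangle,\qquad\text{where }\eta=u_{x_0x_1}^*\xi_{x_0}.$$
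By (6), $\eta$ is within $\sqrt{2N/M}$ of $\xi_{x_1}$. Consequently
$$\|\partial\Lambda_k(x)-\Lambda_{k-1}(\partial x)\|\le C\big(\sqrt{2N/M}+N/M\big).$$
Keep $N$ fixed and let $M\to\infty$. Any cluster point of the maps $\Lambda$ gives the required compression. ∎

Before turning to uniform algebras, we record some cases in which ladders are easy to find.

**Corollary 3.2.** *The algebras $\ell^1(\mathbb Z_+)$, $L^1(\mathbb R_+)$, the Volterra algebra $L^1[0,1]$, and the algebra of any infinite nest have infinite weak global dimension.*

*Proof.* For $\ell^1(\mathbb Z_+)$, let the generator act as a nilpotent Jordan block.

The next two algebras act on $L^2[0,1]$ by convolution. Put $h=1/(N+1)$ and $K_i=L^2[1-(i+1)h,1]$. Let $\xi_i$ be the normalized indicator of $[1-(i+1)h,1-ih]$. For each $u_i$, take a probability density concentrated near $h$.

For a nest algebra, choose non-zero members $K_0\subsetneq\dots\subsetneq K_N$ of the nest and unit vectors $\xi_i\in K_i\ominus K_{i-1}$. Take $u_i=\langle\,\cdot\,,\xi_i\rangle\xi_{i-1}$. ∎

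## 4. Uniform algebras

Let $A$ be a uniform algebra on a compact Hausdorff space $\Omega$, that is, a closed unital subalgebra of $C(\Omega)$ which separates points. We write $A^\perp$ for the space of regular Borel measures annihilating $A$.

**Lemma 4.1.** *If $A\ne C(\Omega)$, then $\sup\{\operatorname{dist}(\bar u,A):u\in A,\ \|u\|\le1\}=1$.*

*Proof.* Suppose that the supremum is less than some $\kappa<1$. Let $u\in A$ with $\|u\|\le1$, and put $F_u=\{|u|=1\}$. For $k\ge1$, choose $g_k\in A$ with $\|\bar u^k-g_k\|\le\kappa$. Set
$$v_{k,r}=u^{k-1}g_k\sum_{j=0}^{r-1}(1-u^kg_k)^j\in A.$$
We have $uv_{k,r}=1-(1-u^kg_k)^r$, so $|v_{k,r}-\bar u|\le\kappa^r$ on $F_u$. For fixed $r$, the functions $v_{k,r}$ are uniformly bounded and tend to zero off $F_u$ as $k\to\infty$.

Let $\lambda\in A^\perp$ and $a\in A$. In the equality $\int av_{k,r}\,d\lambda=0$, let first $k$ and then $r$ tend to infinity. We obtain $\int_{F_u}a\bar u\,d\lambda=0$. The choices $a=1$ and $a=u^2$ give
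$$\int_{F_u}\bar u\,d\lambda=0=\int_{F_u}u\,d\lambda .\tag{9}$$

For a measure $\nu$, put
$$p(\nu)=\sup\Big\{\Big|\int_{F_u}u\,d\nu\Big|:u\in A,\ \|u\|\le1\Big\}.$$
By (9), $p$ vanishes on $A^\perp$. It therefore induces a seminorm on $A^*$ which is dominated by the norm.

If $\ell\in A^*$ attains its norm at $u$, then a norm-preserving extension of $\ell$ is concentrated on $F_u$, and so $p(\ell)=\|\ell\|$. Norm-attaining functionals are dense by the Bishop–Phelps theorem [1]. Hence $p$ is the norm of $A^*$.

Now let $\lambda\in A^\perp$. The first equality in (9) says that $p(\bar\lambda)=0$, so $\bar\lambda\in A^\perp$. Thus $A$ is self-adjoint, and $A=C(\Omega)$ by the Stone–Weierstrass theorem. ∎

Sheinberg's argument uses one invariant subspace in the $L^2$-space of an annihilating measure. We need arbitrarily long chains of invariant subspaces, and we obtain them by slightly enlarging that space.

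**Proposition 4.2.** *Every uniform algebra $A\ne C(\Omega)$ has long ladders.*

*Proof.* Fix $N$ and let $\delta>0$. By Lemma 4.1 and the Hahn–Banach theorem, there are $u\in A$ and $\lambda\in A^\perp$ with
$$\|u\|\le1,\qquad\|\lambda\|=1,\qquad\int\bar u\,d\lambda>1-\delta.$$
Write $\lambda=\omega|\lambda|$ with $|\omega|=1$. In $L^2=L^2(|\lambda|)$ we have $\|u-\omega\|_2^2\le2\delta$, and hence
$$\|u^r-\omega^r\|_2\le r\sqrt{2\delta}\qquad(r\ge0).\tag{10}$$

Let $A$ act by multiplication on $L^2\oplus(L^2)^{N+1}$. For $0\le j\le N$, let $e_j\in(L^2)^{N+1}$ have the constant function $1$ in position $j$ and zeros elsewhere. With $\tau=\delta^{1/4}$, put
$$y_i=\bar\omega^{\,i}\oplus\tau^{-1}\sum_{j=i+1}^N\big(u^{j-i-1}\omega-\omega^{j-i}\big)e_j,\qquad\eta_j=\bar\omega^{\,j}\oplus\tau e_j .$$
For $i<j$ and $a\in A$,
$$\langle ay_i,\eta_j\rangle=\int au^{j-i-1}\omega\,d|\lambda|=\int au^{j-i-1}\,d\lambda=0.$$
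Let $K_i$ be the closed submodule generated by $y_0,\dots,y_i$, and let $H=K_N$. Then $y_i\in K_i$ and $\eta_i\perp K_{i-1}$.

By (10), both $y_i$ and $\eta_i$ are within $O(\delta^{1/4})$ of the unit vector $\bar\omega^{\,i}\oplus0$, with a constant depending only on $N$. The projection of $y_i$ onto $K_{i-1}$ equals that of $y_i-\eta_i$, so its norm is $O(\delta^{1/4})$.

For small $\delta$, we may therefore normalize the projection of $y_i$ onto $K_i\ominus K_{i-1}$. This gives a unit vector $\xi_i$ within $O(\delta^{1/4})$ of $\bar\omega^{\,i}\oplus0$. Since
$$\|u\bar\omega^{\,i}-\bar\omega^{\,i-1}\|_2=\|u-\omega\|_2\le\sqrt{2\delta},$$
the choice $u_1=\dots=u_N=u$ yields an $O(\delta^{1/4})$-ladder of length $N$. ∎

**Theorem 4.3.** *For a uniform algebra $A$ on $\Omega$, the following are equivalent:*

- (i) *$A=C(\Omega)$.*
- (ii) *$A$ is amenable.*
- (iii) *$\operatorname{w.db}A<\infty$.*
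- (iv) *For some $n\ge1$, the topology on $\mathscr H^n(A,E^*)$ is trivial for all Banach $A$-bimodules $E$.*
- (v) *$\operatorname{w.dg}A<\infty$.*
- (vi) *Every left Banach $A$-module has finite weak dimension.*

*If these conditions fail, then there is a single bimodule $E$ such that $\mathscr H^n(A,E^*)$ has a non-zero Hausdorff quotient for every $n\ge1$.*

*Proof.* (i)⟹(ii) is Johnson's theorem [7].

(ii)⟹(iii)⟹(iv) and (v)⟹(vi) hold by definition.

(iv)⟹(v) follows from (1) and Proposition 1.1.

(vi)⟹(i) follows from Proposition 4.2 and Theorem 3.1.

For the last assertion, take $X$ with $\operatorname{w.dh}_AX=\infty$. By Proposition 1.1, for each $n\ge1$ there is a right module $Y_n$ such that $\operatorname{Ext}^n_A(X,Y_n^*)$ has a non-trivial topology. After renorming, we may suppose that each $Y_n$ is contractive. Let $Y$ be their $\ell^1$-sum. Each $Y_n^*$ is a retract of $Y^*$, so by (1) the bimodule $E=X\widehat\otimes Y$ has the required property. ∎

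*Remark 4.1.* The obstruction need not be visible on one-dimensional modules. B. J. Cole [2] constructed uniform algebras $A\ne C(\Omega)$ in which every point of the spectrum is a peak point. All their maximal ideals have bounded approximate identities, so all their one-dimensional modules are flat. Their weak global dimension is nevertheless infinite.

*Remark 4.2.* The theorem does not extend to all Banach function algebras. The algebra $\ell^1$ with pointwise product is biprojective and not amenable, so $0<\operatorname{w.db}\ell^1\le2$; see [6].

## 5. Analytic structure

In this section $A$ is any commutative unital Banach algebra, $\varphi$ is a character, and $I=\ker\varphi$. Let $\mu\colon I\widehat\otimes I\to I$ be the product map.

The spaces $\operatorname{Ext}^j_A(\mathbb C_\varphi,\mathbb C_\varphi)$ are the cohomology of the complex dual to $I^{\widehat\otimes j}$, where
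$$\partial(a_1\otimes\dots\otimes a_j)=\sum_{i=1}^{j-1}(-1)^i\,a_1\otimes\dots\otimes a_ia_{i+1}\otimes\dots\otimes a_j .$$
Tensor products of cocycles are cocycles. The signed shuffle product $*$ of chains is bounded in each bidegree and is graded commutative. Since $I$ is commutative, $\partial$ is a graded derivation for this product [8, §4.2].

The next lemma adapts the divided power argument from the homology of local rings [5].

**Lemma 5.1.** *Suppose that $\operatorname{Ext}_A^{2k}(\mathbb C_\varphi,\mathbb C_\varphi)=0$ for some $k\ge1$. Then every symmetric $2$-cocycle has the form $f\circ\mu$ with $f\in I^*$.*

*Proof.* Let $c$ be a symmetric $2$-cocycle. We first show that
$$c^{\otimes k}(z_1*\dots*z_k)=k!\,c(z_1)\cdots c(z_k)\qquad(z_i\in I\widehat\otimes I).\tag{11}$$
It suffices to treat elementary tensors. Suppose that, in some shuffle, a pair of positions $(2r-1,2r)$ contains letters from two different $z_i$. Interchanging the letters in the first such pair reverses the sign and preserves the value of $c^{\otimes k}$. These shuffles therefore cancel. The remaining ones are the $k!$ permutations of the blocks $z_i$, and all of them are even. This proves (11).

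By the hypothesis and the open mapping theorem, $c^{\otimes k}=\beta\circ\partial$ with $\|\beta\|\le K\|c\|^k$, where $K$ is independent of $c$. Since $\partial(z^{*k})=-k\,\mu(z)*z^{*(k-1)}$, formula (11) gives
$$|c(z)|^k\le K_1\|c\|^k\,\|\mu(z)\|\,\|z\|^{k-1}.$$
Distinguishing whether or not $2^kK_1\|\mu(z)\|\le\|z\|$, we obtain
$$|c(z)|\le\|c\|\big(\tfrac12\|z\|+K_2\|\mu(z)\|\big),\qquad K_2=2^kK_1.$$
Apply the Hahn–Banach theorem on the graph of $\mu$. It gives
$$c=c_1+f_1\circ\mu,\qquad\|c_1\|\le\tfrac12\|c\|,\qquad\|f_1\|\le K_2\|c\|.$$
The remainder $c_1$ is again a symmetric cocycle. Iterating and summing the geometric series completes the proof. ∎

**Theorem 5.2.** *Suppose that $\operatorname{Ext}_A^{2k}(\mathbb C_\varphi,\mathbb C_\varphi)=0$ for some $k\ge1$. Then $\mu$ has closed range, and $e=\dim I/\overline{I^2}$ is less than $2k$.*

*Moreover, let $x_1,\dots,x_e\in I$ be a basis modulo $\overline{I^2}$. Then $\psi\mapsto(\psi(x_1),\dots,\psi(x_e))$ maps a norm neighbourhood of $\varphi$ in the spectrum bijectively onto a polydisc in $\mathbb C^e$, and the inverse is holomorphic as a map into $A^*$. For $e=0$, this means that $\varphi$ is isolated in norm.*

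*Proof.* By Lemma 5.1, the range of $\mu^*$ is the closed space of symmetric cocycles. Hence $\mu$ has closed range.

Suppose that $d_1,\dots,d_j\in\ker\mu^*$ and $x_1,\dots,x_j\in I$ are biorthogonal. The cocycle $d_1\otimes\dots\otimes d_j$ takes the value $1$ on the cycle $x_1*\dots*x_j$, so it is not a coboundary. Consequently
$$\operatorname{Ext}_A^j(\mathbb C_\varphi,\mathbb C_\varphi)\ne0\qquad(1\le j\le e),\tag{12}$$
and $e<2k$.

The remaining step is a power series argument, in the spirit of [12, 13]. Let $d_1,\dots,d_e$ be the basis of $\ker\mu^*$ dual to $x_1,\dots,x_e$, and put
$$W=\{f\in I^*:f(x_1)=\dots=f(x_e)=0\}.$$
Then $\mu^*$ maps $W$ bijectively onto the symmetric cocycles. So there is $L>0$ with $\|f\|\le L\|f\circ\mu\|$ for all $f\in W$.

For $t\in\mathbb C^e$, set $g_1=\sum t_jd_j$. For $r\ge2$, define $g_r\in W$ recursively by
$$g_r(ab)=\sum_{i=1}^{r-1}g_i(a)g_{r-i}(b)\qquad(a,b\in I).$$
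This is possible because the right-hand side is a symmetric cocycle. Indeed, its values at $(ab,c)$ and at $(a,bc)$ both equal $\sum_{i+j+l=r}g_i(a)g_j(b)g_l(c)$.

Each $g_r$ is a homogeneous polynomial of degree $r$ in $t$, and $\|g_r\|\le L\sum_i\|g_i\|\|g_{r-i}\|$. Comparison with the Catalan numbers gives
$$\|g_r\|\le(4L)^{r-1}\|g_1\|^r.$$
Thus, on a small polydisc $U$, the series $g(t)=\sum_rg_r$ defines a holomorphic family of multiplicative functionals on $I$. It satisfies $g(t)(x_j)=t_j$ and $\|g(t)\|<1/(2L)$. Each $g(t)$ extends uniquely to a character of $A$.

Conversely, let $\psi$ be a character with $\|\psi|_I\|<1/(2L)$ and $t=(\psi(x_j))_j\in U$. Then $f=\psi|_I-g(t)$ lies in $W$, and
$$\|f\|\le L\|f\circ\mu\|\le L\big(\|\psi|_I\|+\|g(t)\|\big)\|f\|.$$
This forces $f=0$. The characters $\psi$ just described form the required neighbourhood. ∎

**Corollary 5.3.** *Let $A$ be a commutative unital Banach algebra with $\operatorname{w.dg}A=n<\infty$. Then its spectrum, with the norm topology, is a complex manifold whose components have dimension at most $n$.*

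*If the spectrum contains no non-constant analytic disc, then it is discrete in norm, and the product map $I\widehat\otimes I\to I$ is onto for every maximal ideal $I$.*

*Proof.* Each $\mathbb C_\varphi$ is a dual module, so Theorem 5.2 applies at every character. By (12), $e\le n$. The transition maps between the charts are holomorphic, because they are obtained by evaluating holomorphic families of characters at elements of $A$. If there are no analytic discs, then $e=0$ at every point. ∎

*Remark 5.1.* The second assertion applies to all self-adjoint function algebras and to the unitizations of all commutative radical algebras. For example, the Lipschitz algebra of any infinite compact metric space has infinite weak global dimension, since its spectrum is not discrete in norm.

*Remark 5.2.* By Theorem 4.3, components of positive dimension cannot occur in Corollary 5.3 when $A$ is a uniform algebra. We do not know whether they can occur for other commutative Banach algebras.
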